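\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{\|#1\|_{\bT}}
\newcommand{\para}[1]{\smallskip\par\noindent{\bf #1.}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\err}{err}
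\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\sinc}{sinc}
\allowdisplaybreaks

\title{Locally Private $k$-Means in One Round\\ without Shared Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-round algorithm for $k$-means in the local model of differential privacy (DP) that uses no shared randomness, answering a question of \citet{CGKM21}. Its approximation ratio is within a factor $1+\alpha$ of that of any non-private polynomial-time algorithm, and its additive error is $O(k\sqrt d+k^{O(1/\alpha^2)})\cdot\sqrt n/\eps$. This also improves the best bound known \emph{with} shared randomness: all logarithmic factors in $n$ and $d$ disappear, and so does a factor $\log(1/\alpha)$ in the exponent of $k$. In high dimension the error is optimal up to an absolute constant. Each user picks her own random frequency and reports one noisy bit about it, and the encoder does not depend on $n$, $k$ or $\alpha$.
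\end{abstract}

\section{Introduction}

Differential privacy (DP) \citep{DMNS06} is the standard way to limit what a computation reveals about any one person. In its \emph{local} model \citep{KLNRS11}, nobody is trusted with raw data, and every user randomizes her input before sending it. A local protocol is easiest to deploy when it needs no coordination, so that every user runs the same fixed program once, with her own coins.

Clustering has been a central test case for this model. In $k$-means, $n$ users hold points in the unit ball of $\R^d$, and we seek $k$ centers that minimize the sum of squared distances from the points to their nearest centers. A private algorithm must incur an additive error on top of its approximation ratio. The first local algorithms \citep{NS18,KS18,Stemmer20} were interactive, and \citet{Stemmer20} showed that the additive error is $\Omega(\sqrt n)$.

\citet{CGKM21} proved that one round suffices. From any non-private $\kappa$-approximation algorithm they obtain ratio $\kappa(1+\alpha)$ and error $k^{O_\alpha(1)}\sqrt{nd}\,\mathrm{polylog}(n)/\eps$. \citet{CJN22} concurrently obtained a similar result, as well as a four-round algorithm with a larger constant ratio and error nearly linear in $k$. The best one-round bound we know of is due to \citet{DHS24}; see Table~\ref{tab}.

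These one-round algorithms all apply dimensionality reduction \citep{MMR19} on the users' side, so all users must hold the same random matrix, drawn independently of the data. Such a resource cannot be removed for free in general. For example, locally private identity testing needs polynomially more users without it \citep{ACFST21}. \citet[Section~6]{CGKM21} therefore asked whether a near-optimal ratio can be achieved in one round with private randomness alone. They also asked for the tight additive error.

\subsection{Our Contributions}

We answer the first question positively, and the second in high dimension. Call a solution \emph{$(\kappa,t)$-approximate} if its cost is at most $\kappa\cdot\opt+t$. Throughout, $0<\eps\le1$ and $k\ge2$.

\begin{theorem}\label{thm:main}
Let $\cA$ be a non-private polynomial-time $\kappa$-approximation algorithm for $k$-means. There is an $\eps$-DP local encoder, which depends only on $d$ and $\eps$ and uses only private randomness, with the following property. For all $n$, $k$ and $\alpha\in(0,1)$, a decoder that receives one message from each user outputs, with probability at least $0.9$, a
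\[
\Big(\kappa(1+\alpha),\ O\big(k\sqrt d+k^{O(1/\alpha^2)}\big)\cdot\frac{\sqrt n}{\eps}\Big)\text{-approximate solution.}
\]
The constants in the error are absolute. The encoder takes time $O(d)$, and the decoder takes expected time $\poly(n,d,k^{1/\alpha^2})$.
\end{theorem}

The failure probability can be lowered to $\beta$ at the price of a factor $O(\log(1/\beta))$ in the error (Appendix~\ref{app:boost}). The same messages can be decoded for every $k$ and $\alpha$ with no further loss of privacy. We have not optimized the constant in $O(1/\alpha^2)$, and our gain in the exponent is asymptotic as $\alpha\to0$.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
& Additive error, in units of $\sqrt n/\eps$ & Randomness\\
\hline
\citet{CGKM21} & $\tilde O(k^{O_\alpha(1)}\sqrt d)$ & shared\\
\citet{CJN22} & $\tilde O(k^{\tilde O(1/\alpha^2)}\sqrt d)$ & shared\\
\citet{DHS24} & $\tilde O(k\sqrt d+k^{O(\log(1/\alpha)/\alpha^2)})$ & shared\\
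Theorem~\ref{thm:main} & $O(k\sqrt d+k^{O(1/\alpha^2)})$ & private\\
\hline
\end{tabular}
\caption{One-round local algorithms with ratio $\kappa(1+\alpha)$. The outer $\tilde O$ hides factors polylogarithmic in $n$, $d$ and, for $(\eps,\delta)$-DP, in $1/\delta$.}\label{tab}
\end{table}

A standard information argument shows that the first term of the error cannot be improved.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds whenever $d\ge(\log k)/c$ and $n\ge k/c$. If a one-round $\eps$-DP local algorithm, possibly with shared randomness, is $(\kappa,t)$-approximate with probability $0.9$ for some finite $\kappa$, then $t\ge c\min\{n,k\sqrt{nd}/\eps\}$.
\end{theorem}

Hence for $d\ge k^{c'/\alpha^2}$ and $n\ge c'k$, with $c'$ a large constant, the optimal error at ratio $\kappa(1+\alpha)$ is $\Theta(\min\{n,k\sqrt{nd}/\eps\})$, with or without shared randomness.

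Our main idea is to let the \emph{decoder} draw the random projection, after the messages have arrived. Each user reports a noisy random Fourier feature \citep{RR07} of her point. Such features also underlie compressive $k$-means and its private version \citep{KTTG17,SCHMJG19}, but there all users share a list of frequencies. From the messages we learn the Fourier transform of the data at \emph{typical fresh} frequencies in a principal subspace. This amounts to access to a fresh random projection of the data.

A direct expansion of this Fourier transform has super-polynomially many terms. We compress it with the iterated projections of \citet{LL22} and \citet{DK24}, which produce a tensor train \citep{Oseledets11}. The guarantee of \citet{DK24} concerns tensors of rank $k$, and its rate would correspond to error $n^{3/4}$ here. We need arbitrary data, very high frequencies and error $\sqrt n$. To get these, we force the Taylor expansions around a current solution $C$ into every subspace. The error of the resulting oracle can then be charged to a small fraction of $\cost(C)$, and the charges are summable over all distance scales.

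Given the oracle, we follow the plan of \citet{GKM20} and \citet{CGKM21}: partition the projected space hierarchically, count the points in each cell, and lift back by averaging. Our cells are smooth splines, so that they have usable Fourier expansions. One such phase, run entirely by the decoder, halves the excess cost of $C$ up to the allowed error. Giving geometrically more users to later phases avoids any logarithmic loss.

\para{Organization} Section~\ref{sec:prelim} contains background. Section~\ref{sec:oracle} describes the encoder and the Fourier oracle, and Section~\ref{sec:spline} the partition. Section~\ref{sec:lift} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conc} concludes. Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $\iota=\sqrt{-1}$ and $t_+=\max\{t,0\}$. The symbol $\|\cdot\|$ denotes the Euclidean or Hilbert norm of a vector and the operator norm of a matrix. The unit ball is $\bB^d$, and $\Pi_U$ is the orthogonal projection onto $U$. The $j$th largest eigenvalue is $\eig_j$, taken to be $0$ if $j$ exceeds the dimension. For Bernstein's inequality for sub-exponential variables and for net arguments, see \citet[Sections~2.8 and~4.4]{Vershynin18}. The next fact is immediate from Weyl's inequality.

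\begin{fact}\label{fact:eig}
Let $\Sigma$ be positive semidefinite and $\tilde\Sigma$ Hermitian. Every unit vector $u$ orthogonal to the top $K$ eigenvectors of $\tilde\Sigma$ satisfies $u^*\Sigma u\le\eig_{K+1}(\Sigma)+2\|\tilde\Sigma-\Sigma\|$.
\end{fact}

\subsection{$k$-Means and Transport Cost}

The input is $x_1,\dots,x_n\in\bB^d$. Let $\cost(C)=\sum_i\dist(x_i,C)^2$, and let $\opt$ be its minimum over sets of at most $k$ centers. For a subspace $V$, let $\opt_V$ be the minimum when the centers must lie in $V$. It is attained in $V\cap\bB^d$.

For a weighted point set $\bS$, define $\cost_{\bS}$ in the same way. If $\bS$ and $\bS'$ have equal total weight, let $\tc(\bS,\bS')$ be the least cost of moving one onto the other, where moving mass $w$ over distance $r$ costs $wr^2$. Then $\sqrt{\tc}$ is a metric. By the triangle inequality, for all $C$ and $\alpha>0$,
\begin{equation}\label{eq:transport}
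\cost_{\bS}(C)\le(1+\alpha)\cost_{\bS'}(C)+(1+1/\alpha)\tc(\bS,\bS').
\end{equation}

We may assume $\kappa\le7$, since otherwise we can use the algorithm of \citet{ANSW20} in place of $\cA$. We treat $\cA$ as deterministic and apply it to weighted sets.\footnote{For an unweighted $\cA$, round the weights to multiples of an inverse polynomial and duplicate points. For a randomized $\cA$, repeat it and keep the best solution, so that it fails with probability at most $1/n$. Each change adds $O(1)$ to the bound of Theorem~\ref{thm:refine}.}

\subsection{Cubic B-Splines}

Let $\phi$ be the density of a sum of four independent uniform variables on $[-\frac12,\frac12]$. It vanishes outside $(-2,2)$ and has $\phi(0)=2/3$. Its Fourier transform is $\sinc^4(t/2)$, where $\sinc t=\sin(t)/t$. The following classical identities follow from this formula and Poisson summation \citep[see, e.g.,][]{LMS18}:
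\begin{gather}
\sum_{j\in\Z}\phi(t-j)=1,\qquad\sum_{j\in\Z}(j-t)\phi(t-j)=0,\qquad\sum_{j\in\Z}(j-t)^2\phi(t-j)=\frac13,\label{eq:moments}\\
\phi(t)=\frac18\sum_{j=-2}^{2}\binom4{j+2}\phi(2t-j).\label{eq:twoscale}
\end{gather}

\subsection{Privacy Model and Parameters}

An encoder is \emph{$\eps$-DP} if changing its input changes the probability of any set of messages by a factor of at most $e^\eps$. In our protocol all users run the same encoder with independent coins. The decoder has coins of its own, which no user sees. Running times are in the real-arithmetic model: elementary functions and uniform or Gaussian samples have unit cost, and Hermitian matrices can be diagonalized in polynomial time.

We assume $d\le n$, since otherwise outputting the origin satisfies Theorem~\ref{thm:main}. We also assume that $\alpha$ is below a small absolute constant. Fix a large absolute constant $c_1$, then a large absolute constant $c_2$, and set
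\begin{gather*}
\sigma=\sqrt n/\eps,\qquad P=k^{1/\alpha^2},\qquad m=\min\{d,\,k+\lceil k/\alpha\rceil\},\qquad D=\lceil c_1\alpha^{-2}\log k\rceil,\\
Q=D^4,\qquad\eta=1/\lceil P^{c_2}\rceil,\qquad T=\eta^{-2},\qquad K=\eta^{-9}.
\end{gather*}
Note that $\sigma\ge1$. Each of $k$, $1/\alpha$, $m$, $2^D$ and $Q$ is $P^{O(1)}$, with an exponent that does not depend on $c_2$.

\section{A Fourier Oracle from Private Coins}\label{sec:oracle}

\subsection{The Encoder}

\begin{algorithm}[h]
\caption{Encoding a point $x\in\bB^d$.}\label{alg:enc}
\begin{algorithmic}[1]
\STATE Draw independent copies $a,b$ of $\lfloor u^{-2}\rfloor$, where $u$ is uniform in $(0,1]$
\STATE Draw $\xi\sim N(0,\frac abI_d)$ and a uniform $\theta\in\{0,\pi/2\}$
\STATE Draw $\chi\in\{\pm1\}$ with mean $\tanh(\eps/2)\cos(\ip\xi x-\theta)$
\RETURN $(a,b,\xi,\theta,\chi)$
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:enc} only $\chi$ depends on $x$. Changing $x$ changes its conditional probabilities by a factor of at most $\frac{1+\tanh(\eps/2)}{1-\tanh(\eps/2)}=e^\eps$, so the encoder is $\eps$-DP. From the message of user $i$, the decoder forms $Y_i=2\chi_ie^{\iota\theta_i}/\tanh(\eps/2)$. Then
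\[
|Y_i|\le5/\eps\qquad\text{and}\qquad\E[Y_i\mid a_i,b_i,\xi_i]=e^{\iota\ip{\xi_i}{x_i}}.
\]

The decoder independently gives each user a \emph{phase} $\tau\ge0$, with probability $2^{-\tau-1}$, and a uniform $j\in\{0,\dots,T\}$. The tuple $(\tau,j,a,b)$ is the user's \emph{type}, and the users of one type form a \emph{batch}. Since $a^{-1/2}-(a+1)^{-1/2}\ge a^{-3/2}/6$, the probability $p$ of a type satisfies
\begin{equation}\label{eq:type}
1/p=O\big(2^\tau T(ab)^{3/2}\big).
\end{equation}

Fix a type, with batch $I$, and an integer $t\ge1$. Put $\lambda=\sqrt{a/(bt)}$, and let $g=(g_1,\dots,g_t)$ be independent standard Gaussians in $\R^d$. A \emph{query} is a complex function $F$ with $\E_g|F(g)|^2\le1$. Its value and its estimate are
\[
q(F)=\sum_{i=1}^n\E_g\big[F(g)\,e^{\iota\lambda\ip{g_1+\dots+g_t}{x_i}}\big],\qquad\tilde q(F)=\frac1p\sum_{i\in I}Y_i\,F(g^{(i)}).
\]
Here the decoder draws $g^{(i)}$ from the law of $g$ conditioned on $\lambda(g_1+\dots+g_t)=\xi_i$.

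\begin{lemma}\label{lem:query}
Let $F$ be a random query that, given the types of all users, is independent of $(Y_i,g^{(i)})_{i\in I}$. Then $\E|\tilde q(F)-q(F)|^2\le26\sigma^2/p$.
\end{lemma}

\begin{proof}
Let $\Psi_i(g)=e^{\iota\lambda\ip{g_1+\dots+g_t}{x_i}}$, a unit vector in $L^2$. Condition on the types and on $F$. The terms of $\tilde q(F)$ are independent, $g^{(i)}$ is distributed as $g$, and $\E[Y_i\mid g^{(i)}]=\Psi_i(g^{(i)})$. The conditional variance is therefore at most $25|I|/(p\eps)^2$, which has expectation $25\sigma^2/p$. By Cauchy--Schwarz, the conditional bias is at most $\|\sum_i(\mathbf 1_{i\in I}/p-1)\Psi_i\|$, whatever $F$ is. The square of this norm has expectation at most $n/p\le\sigma^2/p$.
\end{proof}

\subsection{Finding a Subspace for the Centers}

We first restrict the centers to $m$ principal directions, as is common without privacy \citep[e.g.,][]{CEMMP15}. This is the only step whose error grows with $d$.

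\begin{lemma}\label{lem:pca}
From the users of phase $0$, one can compute in polynomial time an $m$-dimensional subspace $V$ with $\E[\opt_V-\opt]\le2\alpha\opt+O(k\sqrt d\,\sigma)$.
\end{lemma}

\begin{proof}
Assume $m<d$, as otherwise we take $V=\R^d$. Let $I_0$ be the set of phase-$0$ users with $a=b=1$. Each user is in $I_0$ with a constant probability $p_0$. Let $V$ be spanned by the top $m$ eigenvectors of
\[
\tilde\Sigma=-\frac1{p_0}\sum_{i=1}^n\mathbf 1_{i\in I_0}\,\mathrm{Re}(Y_i)\,(\xi_i\xi_i^\top-I_d).
\]
Gaussian integration by parts gives $\E\tilde\Sigma=\Sigma:=\sum_ie^{-\|x_i\|^2/2}x_ix_i^\top$. For a unit vector $u$, the value $u^\top\tilde\Sigma u$ is a sum of $n$ independent terms of sub-exponential norm $O(1/\eps)$. Bernstein's inequality over a $\frac14$-net of the sphere gives $\E\|\tilde\Sigma-\Sigma\|=O((\sqrt{nd}+d)/\eps)=O(\sqrt d\,\sigma)$.

Let the optimal clusters have sizes $n_j$ and means $\mu_j$. The means span at most $k$ dimensions, so $\sum_{j>k}\eig_j(\Sigma)\le\opt$. Hence $\eig_{m+1}(\Sigma)\le\alpha\opt/k$. Moving $\mu_j$ to $\Pi_V\mu_j$ raises the cost of its cluster by $n_j\ip u{\mu_j}^2$ for some unit vector $u\perp V$. By Jensen's inequality and Fact~\ref{fact:eig},
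\[
n_j\ip u{\mu_j}^2\le\sum_{i=1}^n\ip u{x_i}^2\le2u^\top\Sigma u\le2\alpha\opt/k+4\|\tilde\Sigma-\Sigma\|.
\]
Summing over $j$ proves the lemma.
\end{proof}

\subsection{Building the Oracle}

From here through Theorem~\ref{thm:refine}, we fix a phase $\tau\ge1$. We are given an $m$-dimensional subspace $V$ and a set $C\subseteq V\cap\bB^d$ with $1\le|C|\le k$. Both may be random, but they are computed without the messages of phase $\tau$. Put
\[
u_i=\Pi_Vx_i,\qquad\rho_i=\|x_i-u_i\|,\qquad\delta_i=\dist(x_i,C).
\]
For $v\ge0$ and $\xi\in V$, define
\[
M_v(\xi)=\sum_{i=1}^n\exp\big(\iota\ip\xi{u_i}-v\rho_i^2/2\big).
\]
An \emph{oracle} $\tilde M_v$ is a data structure with a randomized evaluation procedure. Its error $\err_v$ is the root mean square of $|\tilde M_v(\xi)-M_v(\xi)|$, over $\xi\sim N(0,vI_V)$ and the evaluation coins. For $v=0$ we use $\tilde M_0=n$, so $\err_0=0$.

Our bound involves the increasing function $\zeta(r)=\min\{r^{5/2},r^{3/2}\}$. Its two exponents lie on either side of $2$, and so
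\begin{equation}\label{eq:zeta}
\sum_{\ell\in\Z}(2^\ell h)^2\,\zeta\big(\delta/(2^\ell h)\big)=O(\delta^2)\qquad\text{for all }h>0,\ \delta\ge0.
\end{equation}

\begin{theorem}\label{thm:oracle}
For every positive multiple $v$ of $1/Q$, one can build from the users of phase $\tau$ an oracle with
\[
\E\err_v\le2\eta\,\E\sum_{i=1}^n\zeta(\sqrt v\,\delta_i)+(P/\eta)^{O(1)}\,2^{\tau/2}v^{3/4}\sigma.
\]
It can be built and evaluated in time $\poly(n,d,P/\eta)$.
\end{theorem}

Let $\cH$ be the complex $L^2$ space of the standard Gaussian measure on $V$. We identify $\cH^{\otimes j}$ with the $L^2$ functions of $(g_1,\dots,g_j)\in V^j$. Put $\lambda=\sqrt{v/T}$ and
\[
\psi_i(g)=\exp\big(\iota\lambda\ip g{u_i}-\lambda^2\rho_i^2/2\big),\qquad\Phi=\sum_{i=1}^n\psi_i^{\otimes T}.
\]
Then $\|\psi_i\|\le1$ and $\Phi(g_1,\dots,g_T)=M_v(\lambda(g_1+\dots+g_T))$, so our task is to approximate $\Phi$ in norm. Let $J_j\subseteq\cH^{\otimes j}$ be spanned by the \emph{generators}
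\[
f(g_1+\dots+g_j)\,e^{\iota\lambda\ip{g_1+\dots+g_j}c},
\]
where $c\in C$ and $f$ is a monomial of degree at most $2$ on $V$. We have $\dim J_j\le k(m+1)^2$. Expanding $f$ shows that $J_j\subseteq J_{j-1}\otimes J_1$, where $J_0=\mathbb C$. Algorithm~\ref{alg:oracle} constructs spaces $U_j$ with $J_j\subseteq U_j\subseteq U_{j-1}\otimes J_1$.

\begin{algorithm}[h]
\caption{Building the oracle $\tilde M_v$.}\label{alg:oracle}
\begin{algorithmic}[1]
\STATE $U_0\leftarrow\mathbb C$
\FOR{$j=1,\dots,T$}
\STATE $W_j\leftarrow$ the orthogonal complement of $J_j$ in $U_{j-1}\otimes J_1$
\STATE Estimate $\Sigma_j=\sum_i(\Pi_{W_j}\psi_i^{\otimes j})(\Pi_{W_j}\psi_i^{\otimes j})^*$ entrywise from the batch $(\tau,j,2jvQ,TQ)$, and let $\tilde\Sigma_j$ be the Hermitian part of the estimate
\STATE $U_j\leftarrow$ the span of $J_j$ and the top $\min\{K,\dim W_j\}$ eigenvectors of $\tilde\Sigma_j$
\ENDFOR
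\STATE $\tilde\Phi\leftarrow$ coordinatewise estimate of $\Pi_{U_T}\Phi$ from the batch $(\tau,0,vQ,Q)$
\STATE To evaluate $\tilde M_v(\xi)$, draw standard Gaussians $g_1,\dots,g_T\in V$ conditioned on $\lambda\sum_jg_j=\xi$, and return $\tilde\Phi(g_1,\dots,g_T)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
By construction, $\err_v=\|\tilde\Phi-\Phi\|$.

\para{Running time} All the spaces $J_j,U_j,W_j$ have dimension $(P/\eta)^{O(1)}$. Inner products between generators of $J_1$ are explicit Gaussian integrals, so we can compute an orthonormal basis of $J_1$. We store orthonormal bases of $U_j$ and $W_j$ by their coordinates in the product basis of $U_{j-1}\otimes J_1$. A generator of $J_j$ is a sum of at most four products of generators of $J_{j-1}$ and $J_1$, so its coordinates can be computed recursively. The same recursion evaluates all basis functions at any given point.

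\para{Estimation error} Extend a function $F$ on $V^t$ to $(\R^d)^t$ by projecting its arguments onto $V$. Integrating out the directions orthogonal to $V$ gives $q(F)=\sum_i\E_g[F\psi_i^{\otimes t}]$ for any batch with $a/b=t\lambda^2$. The coordinate of $\Phi$ along a basis function $f$ is thus $q(\bar f)$, with $t=T$. Since $\overline{\psi_i(g)}=\psi_i(-g)$, the entry of $\Sigma_j$ for basis functions $f,f'$ is
\[
\sum_i\ip{\psi_i^{\otimes j}}f\,\overline{\ip{\psi_i^{\otimes j}}{f'}}=q(F),\qquad\text{where }F(g,g')=\overline{f(g)}\,f'(-g')\text{ and }t=2j.
\]
All these queries have norm $1$. The batches in Algorithm~\ref{alg:oracle} have the required ratios $a/b$ and are distinct, and each query depends only on $V$, $C$ and earlier batches. Put $e=\sum_j\|\tilde\Sigma_j-\Sigma_j\|$. Lemma~\ref{lem:query} and \eqref{eq:type} give
\begin{equation}\label{eq:noise}
\E e+\E\|\tilde\Phi-\Pi_{U_T}\Phi\|\le(P/\eta)^{O(1)}2^{\tau/2}v^{3/4}\sigma.
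\end{equation}

\para{Projection error} Put $r_i=\sqrt v\,\delta_i$ and $Z=\sum_i\zeta(r_i)$. By \eqref{eq:noise}, it suffices to prove that
\begin{equation}\label{eq:proj}
\dist(\Phi,U_T)\le2\eta Z+\eta^{-6}e.
\end{equation}
Let $c\in C$ be nearest to $x_i$. The variable $s=\lambda\ip{g_1+\dots+g_j}{u_i-c}$ is a centered Gaussian of variance at most $jr_i^2/T$. Replacing $\exp(\iota s)$ by its quadratic Taylor polynomial turns $\psi_i^{\otimes j}$ into an element of $J_j$, with pointwise error at most $|s|^3/6$. Hence
\begin{equation}\label{eq:taylor}
\dist(\psi_i^{\otimes j},J_j)\le\min\{1,(j/T)^{3/2}r_i^3\}.
\end{equation}
In particular, $\Sigma_j$ has trace at most $\sum_i\min\{1,r_i^6\}\le Z$, so $\eig_{K+1}(\Sigma_j)\le Z/K$.

Call $i$ \emph{near} if $r_i\le\eta^2$, and \emph{far} otherwise. There are at most $\eta^{-5}Z$ far points. For a near point, \eqref{eq:taylor} gives
\begin{equation}\label{eq:near}
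\dist(\psi_i^{\otimes T},U_T)\le r_i^3\le\eta\zeta(r_i).
\end{equation}
For a far point, put $\hat\psi_i=\Pi_{J_1}\psi_i$. We have $\|\psi_i^{\otimes T}-\hat\psi_i^{\otimes T}\|^2=\|\psi_i\|^{2T}-\|\hat\psi_i\|^{2T}\le T\dist(\psi_i,J_1)^2$. Thus \eqref{eq:taylor} with $j=1$ gives
\begin{equation}\label{eq:far}
\|\psi_i^{\otimes T}-\hat\psi_i^{\otimes T}\|\le\min\{1,\eta^2r_i^3\}\le\eta\zeta(r_i).
\end{equation}

It remains to treat $\hat\Phi=\sum_{i\text{ far}}\hat\psi_i^{\otimes T}$. Let $W_j'\subseteq W_j$ be the orthogonal complement of $U_j$ in $U_{j-1}\otimes J_1$. Then $J_1^{\otimes T}$ is the orthogonal sum of $U_T$ and the spaces $W_j'\otimes J_1^{\otimes(T-j)}$ for $j=1,\dots,T$. The component of $\hat\Phi$ in the $j$th of these spaces is
\[
\sum_{i\text{ far}}(\Pi_{W_j'}\psi_i^{\otimes j})\otimes\hat\psi_i^{\otimes(T-j)}.
\]
View it as a matrix product $A_1A_2^\top$, where the columns of $A_1$ are the left factors and those of $A_2$ are the right factors. We have $A_1A_1^*\preceq\Pi_{W_j'}\Sigma_j\Pi_{W_j'}$, so Fact~\ref{fact:eig} gives $\|A_1\|^2\le Z/K+2\|\tilde\Sigma_j-\Sigma_j\|$. In Frobenius norm, $\|A_2\|_F^2\le\eta^{-5}Z$ and $\|A_1A_2^\top\|_F\le\|A_1\|\,\|A_2\|_F$. Summing the squares over $j$,
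\[
\dist(\hat\Phi,U_T)^2\le\eta^{-5}Z\,(TZ/K+2e)=\eta^2Z^2+2\eta^{-5}Ze\le(\eta Z+\eta^{-6}e)^2.
\]
Together with \eqref{eq:near} and \eqref{eq:far}, this proves \eqref{eq:proj}.
\end{proof}

In the analysis we regard the oracles for all $v$ as built at the start of the phase. The decoder builds only those that it evaluates.

\section{Spline Hierarchies}\label{sec:spline}

We now define a smooth substitute for the net tree of \citet{CGKM21}, using hierarchical spline refinement \citep[see][]{LMS18}. It is refined around the current centers, without looking at any counts.

\subsection{Description and Notation}

The decoder draws a fresh linear map $G:V\to\R^D$ with independent standard Gaussian entries. We view points of $\R^D$ also as points of the torus $\bT=\R^D/(2\pi D\,\Z^D)$, and we write $\tn y=D^{-1/2}\dist(y,2\pi D\,\Z^D)$.

\para{Nodes} Let $h_\ell=2\pi D/2^\ell$, and let $\ell^*$ be the first level with $h_{\ell^*}\le1/n$. A \emph{node} of level $\ell\in\{0,\dots,\ell^*\}$ is a point $z$ of the grid $h_\ell\Z^D$ in $\bT$. Nodes of different levels are considered distinct, and we write $h_z=h_\ell$. The \emph{anchor} $c_z$ is a center $c\in C$ that minimizes $\tn{z-Gc}$. Define
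\[
B_z(y)=\sum_{\bar z}\prod_{j=1}^D\phi\big((y_j-\bar z_j)/h_z\big),
\]
where $\bar z$ ranges over the representatives of $z$ in $\R^D$. This function vanishes unless $\tn{y-z}\le2h_z$. The only node of level $0$ is the \emph{root}, and its function is identically $1$.

By \eqref{eq:twoscale}, $B_z=\sum_{z'}w_{zz'}B_{z'}$ for nonnegative coefficients $w_{zz'}$. They are supported on at most $5^D$ nodes $z'$ of the next level, called the \emph{children} of $z$, and these satisfy $\tn{z-z'}\le2h_{z'}$. A node can have several parents. The even and the odd coefficients in \eqref{eq:twoscale} each sum to $1$, so $\sum_zw_{zz'}=1$.

\para{The hierarchy} The root is \emph{active}. An active node $z$ of level less than $\ell^*$ is \emph{split} if $\tn{z-Gc_z}\le3h_z$, and its children are then active. Active nodes that are not split are \emph{leaves}. The root is always split. By the triangle inequality, every active node satisfies
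\begin{equation}\label{eq:anchor}
\tn{z-Gc_z}\le8h_z.
\end{equation}
A ball of radius $8\sqrt D$ contains $2^{O(D)}$ points of $\Z^D$. Hence each level has at most $k2^{O(D)}=P^{O(1)}$ active nodes.

\para{Representatives} Given $y\in\bT$, walk down from the root, moving from a split node $z$ to its child $z'$ with probability $w_{zz'}B_{z'}(y)/B_z(y)$. By induction, the walk visits an active node $z$ with probability $\nu_zB_z(y)$, where
\[
\nu_{\rm root}=1,\qquad\nu_{z'}=\sum_{z\text{ split}}\nu_zw_{zz'}\le1.
\]
For the analysis only, let $y_i=Gu_i+\rho_ig_i'$ with fresh $g_i'\sim N(0,I_D)$. The \emph{representative} $z_i$ of user $i$ is the leaf at which the walk for $y_i$ ends. The point $y_i$ behaves like a random projection of $x_i$: for every fixed $c\in V$,
\begin{equation}\label{eq:gauss}
y_i-Gc\sim N(0,\|x_i-c\|^2I_D).
\end{equation}

\subsection{Basic Properties of Spline Hierarchies}

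In this subsection we condition on $V$ and $C$.

\begin{lemma}[Distortion]\label{lem:distortion}
Let $w\sim N(0,r^2I_D)$ with $0<r\le2$, and let $\Gamma=\max\{r/\tn w,\tn w/r\}$. Then $\E\Gamma^{16}=O(1)$. With probability $1-e^{-\Omega(D)}$, we have both $\Gamma\le2$ and $\|w\|_\infty\le D$.
\end{lemma}

\begin{proof}
We always have $\tn w\le\|w\|/\sqrt D$, with equality when $\|w\|_\infty\le D$. Gaussian tail bounds now give the second claim and the moment bound for $\tn w/r$. Modulo $2\pi D$, each coordinate of $w$ has density at most $\frac1{\sqrt{2\pi}r}+\frac1{2\pi D}\le\frac1r$. So $\Pr[\tn w\le tr]$ is at most the volume of a ball of radius $t\sqrt D$, which is at most $(5t)^D$. As $D\ge32$, this bounds the $16$th moment of $r/\tn w$.
\end{proof}

The next lemma shows that a representative determines a nearly closest center in any fixed solution. Our cells are only a constant factor smaller than their distance to the projected centers. They still give precision $\alpha$, because rounding by splines is unbiased. This saves the factor $\log(1/\alpha)$ in the exponent.

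\begin{lemma}\label{lem:geometry}
Fix a nonempty set $C^*\subseteq V\cap\bB^d$ of at most $k$ points. For a node $z$, let $f(z)\in C^*$ minimize $\tn{z-Gf(z)}$. Put $\delta_i^*=\dist(x_i,C^*)$ and $\bar\delta_i=\delta_i+1/n$. Then for every $i$:
\begin{enumerate}
\item[(a)] $\E\big[\|x_i-c_{z_i}\|^4/h_{z_i}^2\big]=O(\bar\delta_i^2)$;
\item[(b)] $\E\big[\|x_i-f(z_i)\|^2-\delta_i^{*2}\big]=O(\alpha)\cdot(\delta_i^{*2}+\bar\delta_i^2)$;
\item[(c)] $\E\big|\tn{z_i-Gc_{z_i}}^2-h_{z_i}^2/3-\delta_i^2\big|=O(\alpha)\cdot\bar\delta_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $i$ and write $h=h_z$. Let $\Gamma\ge1$ be the least number such that $\tn{y-Gc}$ and $\|x-c\|$ are within a factor $\Gamma$ for all $c\in C\cup C^*$. Let $\cE$ be the event that $\Gamma\le2$ and that $\|y-Gc\|_\infty\le D$ for all these $c$. By \eqref{eq:gauss} and Lemma~\ref{lem:distortion}, $\E\Gamma^{16}=O(k)$ and $\Pr[\neg\cE]\le2ke^{-\Omega(D)}$. Since $c_1$ is large, Cauchy--Schwarz gives
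\begin{equation}\label{eq:bad}
\E[\Gamma^8\mathbf 1_{\neg\cE}]=O(\alpha),\qquad\text{and so}\qquad\E\Gamma^8=O(1).
\end{equation}

We have $\tn{y-z}\le2h$, so $\tn{y-Gc_z}\le10h$ by \eqref{eq:anchor}. If the level of $z$ is less than $\ell^*$, then $\tn{y-Gc}>h$ for all $c\in C$, because $z$ was not split. Therefore
\begin{equation}\label{eq:scale}
\delta\le\|x-c_z\|\le10\Gamma h,\qquad\text{and}\qquad h\le\Gamma\delta\ \text{ or }\ h=h_{\ell^*}.
\end{equation}
In both cases $h\le\Gamma\bar\delta$. The quantity in (a) is thus at most $10^4\Gamma^6\bar\delta^2$, which proves (a).

Using only $\tn{y-z}\le2h$ and the definition of $f$, we also have
\begin{equation}\label{eq:crude}
\|x-f(z)\|\le\Gamma\big(2h+\tn{z-Gf(z)}\big)\le\Gamma(4h+\Gamma\delta^*).
\end{equation}
By \eqref{eq:anchor}, \eqref{eq:bad} and \eqref{eq:crude}, the event $\neg\cE$ contributes no more than the claimed amounts to (b) and (c).

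On $\cE$, \eqref{eq:scale} shows that $h\in[\delta/20,2\delta]$ or $h=h_{\ell^*}$. This leaves a fixed set of at most seven levels, each with $h\le\min\{4,2\bar\delta\}$. Fix one of them. Round $y$ to $\bar z\in h\Z^D$, independently in each coordinate, with $\Pr[\bar z_j=ht]=\phi(y_j/h-t)$. Given $G$ and $y$, the point $\bar z$ represents a node $z$ with probability $B_z(y)\ge\nu_zB_z(y)$. The quantities in (b) and (c) are nonnegative, so it suffices to bound their expectations on $\cE$ with $\bar z$ in place of the representative.

For each $c\in C\cup C^*$, the coordinates of $\bar z-Gc$ are independent and identically distributed. Each is the sum of an $N(0,\|x-c\|^2)$ variable and a variable bounded by $2h$. By \eqref{eq:moments}, its second moment is exactly $\|x-c\|^2+h^2/3$. Define
\[
\Theta=\max_{c\in C\cup C^*}\left|\frac{\|\bar z-Gc\|^2/D}{\|x-c\|^2+h^2/3}-1\right|.
\]
Bernstein's inequality and a union bound give $\E\Theta=O(\sqrt{(\log k)/D})=O(\alpha)$.

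On $\cE$ we have $\|\bar z-Gc\|_\infty\le D+8\le\pi D$, so $\|\bar z-Gc\|^2/D=\tn{\bar z-Gc}^2$. Minimizing over $c\in C$ bounds the quantity in (c) by $\Theta\cdot(\delta^2+h^2/3)$, which proves (c). Comparing $f(\bar z)$ with the center of $C^*$ nearest to $x$ gives
\[
\|x-f(\bar z)\|^2-\delta^{*2}\le\Theta\cdot\big(\|x-f(\bar z)\|^2+\delta^{*2}+h^2\big).
\]
By \eqref{eq:crude} with $\Gamma\le2$, the right side is $\Theta\cdot O(\delta^{*2}+\bar\delta^2)$. This proves (b).
\end{proof}

\subsection{Estimating Counts and Sums}\label{sec:estimate}

For an active node $z$ of level $\ell\ge1$, put $R_z=R_\ell=D^2/2^\ell=Dh_\ell/(2\pi)$. Define its count and its damped sum by
\[
N_z=\sum_i\E_{g_i'}[B_z(y_i)],\qquad s_z=\sum_i\E_{g_i'}[B_z(y_i)]\,(u_i-c_z)\,e^{-\|x_i-c_z\|^2/(2R_z^2)}.
\]
Note that $\|s_z\|\le R_zN_z$. We also set $N_{\rm root}=n$.

Both quantities can be read off the functions $M_v$. The Fourier series of $B_z$ is
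\[
B_z(y)=\sum_{\omega\in\Z^D}e^{\iota\ip\omega{y-z}/D}\prod_{j=1}^D2^{-\ell}\sinc^4(\pi\omega_j/2^\ell).
\]
The products are nonnegative, and they sum to $B_z(z)=(2/3)^D$. Draw $\omega$ with probability proportional to them, and independently draw $g\sim N(0,I_V)$. Put $v=\|\omega\|^2/D^2$ and $v'=v+R_\ell^{-2}$, which are both multiples of $1/Q$. For $w\in V$ we have $\E_g[g\,e^{\iota\ip gw}]=\iota w\,e^{-\|w\|^2/2}$. Hence
\begin{align}
N_z&=(2/3)^D\,\E_\omega\Big[e^{-\iota\ip\omega z/D}\,M_v(G^\top\omega/D)\Big],\label{eq:N}\\
s_z&=-\iota R_\ell\,(2/3)^D\,\E_{\omega,g}\Big[g\,e^{-\iota\ip\omega z/D-\iota\ip g{c_z}/R_\ell}\,M_{v'}(G^\top\omega/D+g/R_\ell)\Big].\label{eq:s}
\end{align}

For each level, the decoder draws $n^2$ independent pairs $(\omega,g)$. A coordinate of $\omega$ can be sampled in expected time $O(2^\ell)=O(Dn)$ by scanning $0,\pm1,\pm2,\dots$. The decoder replaces the expectations in \eqref{eq:N} and \eqref{eq:s} by sample averages, replaces $M$ by $\tilde M$, and takes real parts. It then raises any count below $1$ to $1$. Call the results $\tilde N_z$ and $\tilde s_z$, and put
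\[
e_z=|\tilde N_z-N_z|+\|\tilde s_z-s_z\|/R_z.
\]
Let $\Gamma_C\ge1$ be the least number such that $\|c-c'\|\le\Gamma_C\tn{Gc-Gc'}$ for all $c,c'\in C$.

\begin{lemma}\label{lem:estimates}
With the sum ranging over all active nodes other than the root,
\[
\E\Big[D^2\,\Gamma_C^2\sum_zh_z^2e_z\Big]\le\alpha^2\,\E\cost(C)+P^{O(1)}2^{\tau/2}\sigma.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distortion}, $\E_G\Gamma_C^4=O(k^2)$. Fix a level $\ell$. We split $e_z$ into three parts. Raising the count to $1$ contributes at most $1$. Sampling, with the exact $M$, contributes at most $1+\sqrt m$ in expectation given $G$, because $|M_v|\le n$ and there are $n^2$ samples. Replacing $M$ by $\tilde M$ contributes at most the sample average of
\[
X=|\tilde M_v-M_v|(G^\top\omega/D)+\|g\|\cdot|\tilde M_{v'}-M_{v'}|(G^\top\omega/D+g/R_\ell).
\]
This last bound is the same for all nodes of the level. It therefore does not matter that the set of active nodes depends on $G$.

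Condition on $V$, $C$, $\omega$ and the oracles. The two arguments in $X$ then have laws $N(0,vI_V)$ and $N(0,v'I_V)$. By Cauchy--Schwarz,
\[
\E[\Gamma_C^2X]\le O(k\sqrt m)\cdot\E[\err_v+\err_{v'}].
\]
Put $\Lambda=2\pi(1+\|\omega\|/2^\ell)$, so that $\sqrt v\le\sqrt{v'}\le\Lambda/h_\ell$. We have $\Pr[\omega_j=t]=O(2^{-\ell}\min\{1,(2^\ell/t)^4\})$, and so $\E\Lambda^{5/2}=D^{O(1)}$. Also, $\zeta(\Lambda r)\le\Lambda^{5/2}\zeta(r)$, and $\omega$ is independent of $V$, $C$ and the oracles. By Theorem~\ref{thm:oracle}, the $P^{O(1)}$ active nodes of level $\ell$ contribute at most
\[
P^{O(1)}h_\ell^2\Big(1+\eta\,\E\sum_i\zeta(\delta_i/h_\ell)\Big)+(P/\eta)^{O(1)}2^{\tau/2}h_\ell^{1/2}\sigma.
\]
Sum over $\ell$, using \eqref{eq:zeta} and the geometric decay of $h_\ell$. The total is
\[
P^{O(1)}\eta\,\E\cost(C)+(P/\eta)^{O(1)}2^{\tau/2}\sigma,
\]
with exponents that do not depend on $c_2$. Taking $c_2$ large enough proves the lemma.
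\end{proof}

\section{From Low to High Dimension}\label{sec:lift}

One phase of the decoder (Algorithm~\ref{alg:refine}) lifts every leaf to a weighted point of $V$ and runs $\cA$ on the result. Counts at fine levels can have large errors, so we do not use them directly as weights. Instead we distribute the mass $n$ from the top down. An error at a fine level then moves mass only a short distance.

\begin{algorithm}[h]
\caption{$\textsc{Refine}_\tau(V,C)$.}\label{alg:refine}
\begin{algorithmic}[1]
\STATE Draw $G$, build the hierarchy, and compute all $\tilde N_z,\tilde s_z$ as in Section~\ref{sec:estimate}
\STATE Consider the walk from the root that moves from a split node $z$ to a child $z'$ with probability proportional to $w_{zz'}\tilde N_{z'}$
\FOR{each leaf $z$}
\STATE $\tilde n_z\leftarrow n\cdot\Pr[\text{the walk ends at }z]$
\STATE $\tilde\mu_z\leftarrow$ the point closest to $c_z+\tilde s_z/\tilde N_z$ in the ball of radius $R_z$ around $c_z$
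\ENDFOR
\STATE $\hat C\leftarrow$ the output of $\cA$, run inside $V$, on the weighted set $\tilde\bS=\{(\tilde\mu_z,\tilde n_z)\}$
\RETURN the projection $C'$ of $\hat C$ onto $V\cap\bB^d$
\end{algorithmic}
\end{algorithm}

We compare $\tilde\bS$ with the ideal set $\bS=\{(\mu_z,n_z)\}$, defined as follows. Let $p_{iz}=\nu_z\E_{g_i'}[B_z(y_i)]$ be the probability that $z_i=z$, given $V$, $C$ and $G$. Put $n_z=\sum_ip_{iz}=\nu_zN_z$ and $\mu_z=\sum_ip_{iz}u_i/n_z$. Leaves with $n_z=0$ are omitted from $\bS$.

\begin{lemma}\label{lem:tc}
$\E\tc(\bS,\tilde\bS)\le O(\alpha^2)\,\E\cost(C)+P^{O(1)}2^{\tau/2}\sigma$.
\end{lemma}

\begin{proof}
We transform $\bS$ into $\tilde\bS$ in three steps. Since $\sqrt{\tc}$ is a metric, it suffices to bound the cost of each.

\para{Step 1} Move $\mu_z$ to $\mu_z'=c_z+s_z/N_z$. By Jensen's inequality and $(1-e^{-t})^2\le t$,
\[
\sum_zn_z\|\mu_z-\mu_z'\|^2\le\sum_{i,z}p_{iz}\frac{\|x_i-c_z\|^4}{2R_z^2}.
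\]
By Lemma~\ref{lem:geometry}(a), the expectation is $O(D^{-2})\,\E\sum_i\bar\delta_i^2=O(\alpha^2)(\E\cost(C)+1)$.

\para{Step 2} Move $\mu_z'$ to $\tilde\mu_z$. Both lie within $R_z$ of $c_z$. If $e_z\ge N_z/2$, the cost is therefore at most $4R_z^2N_z\le8R_z^2e_z$. Otherwise $\tilde N_z\ge N_z/2$, and
\[
\|\tilde\mu_z-\mu_z'\|\le\Big\|\frac{\tilde s_z}{\tilde N_z}-\frac{s_z}{N_z}\Big\|\le\frac{\|\tilde s_z-s_z\|+R_z|\tilde N_z-N_z|}{\tilde N_z}\le\frac{2R_ze_z}{N_z},
\]
so the cost is at most $2R_z^2e_z$. In total, this step costs $O(D^2)\sum_zh_z^2e_z$.

\para{Step 3} Change the weights from $n_z$ to $\tilde n_z$. The walk with transition probabilities $w_{zz'}N_{z'}/N_z$ visits $z$ with probability $\nu_zN_z/n$, so it produces the weights $n_z$. Couple it maximally, step by step, with the walk of Algorithm~\ref{alg:refine} until the two separate. At a split node $z$, their transition laws have total variation distance at most $\sum_{z'}w_{zz'}e_{z'}/N_z$. The mass that first separates on entering level $\ell$ is thus at most
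\[
\sum_{z\text{ split, of level }\ell-1}\nu_z\sum_{z'}w_{zz'}e_{z'}\le\sum_{z'\text{ active, of level }\ell}e_{z'}.
\]
In that event both final leaves have level at least $\ell$. Each lies within $\sum_{\ell'\ge\ell}2h_{\ell'}\le4h_\ell$ of the last common node. By \eqref{eq:anchor}, their anchors are within $24\Gamma_Ch_\ell$ of each other. Their lifted points are then within $24\Gamma_Ch_\ell+2R_\ell=O(D\Gamma_Ch_\ell)$. In total, this step costs $O(D^2\Gamma_C^2)\sum_zh_z^2e_z$.

Lemma~\ref{lem:estimates} bounds the expected costs of Steps 2 and 3.
\end{proof}

\begin{theorem}\label{thm:refine}
There is an absolute constant $c_0$ such that the output $C'$ of $\textsc{Refine}_\tau(V,C)$ satisfies
\[
\E\big(\cost(C')-\kappa\opt_V\big)_+\le c_0\alpha\,\E\cost(C)+P^{O(1)}2^{\tau/2}\sigma.
\]
\end{theorem}

\begin{proof}
Put $H=\sum_{i,z}p_{iz}\|x_i-\mu_z\|^2$. For every map $f$ from the leaves to $V$,
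\begin{equation}\label{eq:pyth}
\sum_{i,z}p_{iz}\|x_i-f(z)\|^2=H+\sum_zn_z\|\mu_z-f(z)\|^2,
\end{equation}
because $\sum_ip_{iz}(x_i-\mu_z)$ is orthogonal to $V$. Taking $f(z)$ to be the point of $\hat C$ nearest to $\mu_z$ gives $\cost(C')\le\cost(\hat C)\le H+\cost_{\bS}(\hat C)$.

Let $C^*\subseteq V\cap\bB^d$ attain $\opt_V$. It depends on $V$ but not on $G$. Apply \eqref{eq:transport}, then the guarantee of $\cA$, then \eqref{eq:transport} again. As $H\ge0$ and $1\le\kappa\le7$, we obtain
\[
\cost(C')\le\kappa(1+\alpha)^2\big(H+\cost_{\bS}(C^*)\big)+O(1/\alpha)\tc(\bS,\tilde\bS).
\]
Now use \eqref{eq:pyth} with the map $f$ of Lemma~\ref{lem:geometry}:
\[
H+\cost_{\bS}(C^*)\le\opt_V+\sum_{i,z}p_{iz}\big(\|x_i-f(z)\|^2-\delta_i^{*2}\big).
\]
The last sum is nonnegative. By Lemma~\ref{lem:geometry}(b), its expectation is $O(\alpha)\,\E[\opt_V+\cost(C)+1]$. The theorem now follows from Lemma~\ref{lem:tc} and $\opt_V\le\cost(C)$.
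\end{proof}

\subsection{The One-Round Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The users run Algorithm~\ref{alg:enc}, which is $\eps$-DP. The decoder computes $V$ by Lemma~\ref{lem:pca}, and sets $\tau^*=\lceil\log_2n\rceil$ and $C_{\tau^*}=\{0\}$. For $\tau=\tau^*,\dots,1$, it computes $C_{\tau-1}=\textsc{Refine}_\tau(V,C_\tau)$. It outputs $C_0$. Neither $V$ nor $C_\tau$ uses the messages of phase $\tau$, so Theorem~\ref{thm:refine} applies to every phase.

Put $\Delta_\tau=\E(\cost(C_\tau)-\kappa\opt_V)_+$, so that $\Delta_{\tau^*}\le n$. We may assume $c_0\alpha\le1/2$. Then
\[
\Delta_{\tau-1}\le\tfrac12\Delta_\tau+7c_0\alpha\,\E\opt_V+P^{O(1)}2^{\tau/2}\sigma.
\]
The series $\sum_\tau2^{-\tau}2^{\tau/2}$ converges, so unrolling gives $\Delta_0\le O(\alpha)\,\E\opt_V+P^{O(1)}\sigma$. By Lemma~\ref{lem:pca},
\[
\E\big(\cost(C_0)-\kappa\opt\big)_+\le O(\alpha)\opt+O(k\sqrt d\,\sigma)+P^{O(1)}\sigma.
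\]
Markov's inequality, with $\alpha$ rescaled by an absolute constant, gives the accuracy claim.

There are $O(\log n)$ phases, each with $O(\log(Dn))$ levels. A level has $P^{O(1)}$ active nodes and makes $2n^2$ oracle calls. The expected running time is therefore $\poly(n,d,P)$.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conc}

Neither interaction nor shared randomness is needed to come arbitrarily close to the non-private approximation ratio for $k$-means under local DP. For fixed $k$ and $\alpha$ the additive error is $O(\sqrt{nd}/\eps)$, and in high dimension its dependence on $k$ is optimal as well.

Our bounds do not match when the term $k^{O(1/\alpha^2)}$ dominates, and we have not determined its optimal exponent. Each of our messages also contains a $d$-dimensional frequency, although only one bit depends on the data. Is there an explicit encoder with the same guarantee and messages of polylogarithmic length? Finally, it would be interesting to obtain similar private-coin results for $k$-median, where Lemma~\ref{lem:pca} has no obvious analogue, and for the shuffle model.

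\appendix

\section{Boosting the Success Probability}\label{app:boost}

As in \citet{DHS24}, we repeat the algorithm and keep the solution of least estimated cost. Let $\beta\in(0,1/2)$, and let $r=\Theta(\log(1/\beta))$ be large enough. Every user runs the encoder $2r$ times with parameter $\eps/(2r)$. This is $\eps$-DP by basic composition. The first $r$ copies yield $r$ candidate solutions. With probability at least $1-\beta/2$, one of them satisfies Theorem~\ref{thm:main} with $\eps/(2r)$ in place of $\eps$.

Fix a candidate $C$ and an $m$-dimensional subspace $V\supseteq C$. For each of the other $r$ copies, run the first line of $\textsc{Refine}_1(V,C)$ and form the estimate
\[
\sum_{z\text{ leaf}}\nu_z\tilde N_z\big(\tn{z-Gc_z}^2-h_z^2/3\big).
\]
By \eqref{eq:anchor}, replacing $\tilde N_z$ with $N_z$ changes this by at most $64\sum_zh_z^2e_z$. By Lemmas~\ref{lem:geometry}(c) and~\ref{lem:estimates}, the estimate therefore differs from $\cost(C)$ by $O(\alpha)\cost(C)+P^{O(1)}r\sigma$ in expectation.

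By the Markov and Chernoff bounds, the median of the $r$ estimates has this accuracy, up to a constant factor, with probability $1-e^{-\Omega(r)}$. A union bound over the candidates leaves failure probability at most $\beta/2$. We output the candidate with the smallest median. After rescaling $\alpha$, it satisfies Theorem~\ref{thm:main} with probability $1-\beta$, with the error multiplied by $O(\log(1/\beta))$.

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We use the mutual information method of \citet{DJW13}. Let $k'=k-1$ and $p=\min\{1/k,\sqrt{d/n}/(200\eps)\}$. Draw $v_1,\dots,v_{k'}$ independently and uniformly from $\{\pm d^{-1/2}\}^d$, and write $v=(v_1,\dots,v_{k'})$. Independently, each user holds $v_j$ with probability $p$ for each $j$, and holds the origin otherwise. Then $\opt=0$.

Condition on the shared randomness; as usual, the encoders are $\eps$-DP for each of its values. Fix a user. Let $r(\cdot\mid x)$ be the density of her message on input $x$, relative to its law on input $0$. Privacy gives $|r-1|\le2\eps$ and $r\ge1/e$. Given $v$, her message has density $1+p\sum_j(r(\cdot\mid v_j)-1)$. At every message, this has variance at most $4\eps^2p^2k'$ and mean at least $1/e$ over $v$. Bounding KL divergence by $\chi^2$-divergence, the message has mutual information at most $11\eps^2p^2k'$ with $v$. The messages are independent given $v$, and the $v_j$ are independent. Hence the output $C$ satisfies
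\[
\sum_jI(v_j;C)\le I(v;C)\le11n\eps^2p^2k'\le dk'/3600.
\]

Two unit vectors within $1/2$ of a common point have inner product at least $1/2$. By Hoeffding's inequality, a fixed set of $k$ centers comes within $1/2$ of $v_j$ with probability at most $ke^{-d/8}\le e^{-d/16}$. Fano's inequality gives
\[
\Pr[\dist(v_j,C)\le1/2]\le\frac{16\,(I(v_j;C)+\log2)}d.
\]
For small enough $c$, the average of this bound over $j$ is at most $0.01$.

For small enough $c$ we also have $np\ge400$. By Chebyshev's inequality, fewer than $np/2$ users hold $v_j$ with probability at most $0.01$. By Markov's inequality, with probability at least $0.96$, at least half of the $v_j$ are held by at least $np/2$ users and lie more than $1/2$ from $C$. In that case $\cost(C)\ge k'np/16$. Since $\cost(C)\le t$ with probability $0.9$, we conclude that $t\ge knp/32=\Omega(\min\{n,k\sqrt{nd}/\eps\})$. \qed

\end{document}
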